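\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\textbf{\large Proper Ricci Collineations of Static Space-times with Maximally Symmetric Transverse Spaces: Realization and Global Classification in All Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static space-times of dimension $n+2\ge4$ with maximally symmetric transverse spaces are classified jointly by their Killing vectors and their Ricci collineations. For non-degenerate Ricci tensor we find exactly which pairs of symmetry types occur. The degenerate case is settled on intervals of constant rank. We then determine all geodesically complete, static, spherically symmetric space-times with a regular centre and non-degenerate Ricci tensor that admit a one-parameter group of proper Ricci collineations. They form three families. These include a continuum of non-Einstein metrics whose Ricci tensor is exactly that of anti-de Sitter space-time.

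\vspace{.5cm}\noindent PACS numbers: 04.20.-q, 04.20.Jb, 04.50.-h
\end{abstract}

\section{Introduction}

Let $(\mathcal M,g)$ be a smooth Lorentzian manifold of dimension $n+2\ge4$ and signature $(-+\cdots+)$. Einstein's equations tie its matter content to the Ricci tensor, so it is natural to ask how much more symmetric that tensor can be than $g$. A smooth vector field $\V$ is a \emph{Ricci collineation} if
\begin{equation}
\mathcal L_{\V}\Ric=0 .
\end{equation}
It is \emph{proper} if it is not a Killing vector of $g$, and \emph{complete} if it generates a one-parameter group of diffeomorphisms.

In four dimensions, Bokhari and Qadir \cite{BQ} and Amir et al.\ \cite{ABQ} studied the static spherically symmetric case, and Bertolotti et al.\ \cite{Ber} showed that their analysis was incomplete. Farid et al.\ \cite{FQZ} and Qadir et al.\ \cite{QSZ} treated plane and cylindrical symmetry. Tsamparlis and Apostolopoulos \cite{TA} treated locally rotationally symmetric space-times, and Flores et al.\ \cite{FPP} treated warped products. Akbar \cite{Ak}, whose paper is our starting point, considered the three transverse geometries together. He concluded that a non-degenerate Ricci tensor has four, six, seven or ten collineations.

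These classifications end in constraints on the components of the Ricci tensor. Metrics satisfying the constraints have been found and compared with their isometries example by example \cite{Ak,KQSZ,Sa}. Here we decide, in every dimension, which constraints are met by a metric, which isometries that metric can have, and when a solution with a regular centre is complete. To our knowledge Theorems \ref{pairs} and \ref{global}, and the exclusion of the maximal algebra in Theorem \ref{deg}, are new even in four dimensions.

Two ideas are borrowed. One is to regard a non-degenerate Ricci tensor as a second metric \cite{HRV,TA}. The other is to treat the Bianchi identity as one of the equations when the Ricci tensor is prescribed, following DeTurck \cite{De} and Hamilton \cite{Ha}. Riemannian reductions of that problem to ordinary differential equations were studied by Cao and DeTurck \cite{CD}, Pulemotov \cite{Pu}, and Buttsworth and Krishnan \cite{BK}.

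Let $(\Sigma,\gamma)$ be the complete simply connected $n$-dimensional space of curvature $k\in\{1,0,-1\}$, and let $I$ be an open interval. The line element on $\mathbb R\times I\times\Sigma$ is
\begin{equation}\label{g}
g=-N(x)^2dt^2+dx^2+r(x)^2\gamma .
\end{equation}
The class of \cite{Ak} is $n=2$, $r'\ne0$, where a prime denotes $d/dx$. Put
\[
m=n+1,\quad a=\ln N,\quad b=\ln r,\quad \Omega=Nr^n,\quad H=\Omega'/\Omega=a'+nb' .
\]
Then $\Ric=R_0dt^2+R_1dx^2+R_2\gamma$, where
\begin{equation}\label{ric}
\begin{gathered}
R_0=N^2(a''+Ha'),\qquad R_1=-(H'+a'^2+nb'^2),\\
R_2=(n-1)k-r^2(b''+Hb') .
\end{gathered}
\end{equation}
The contracted Bianchi identity reads
\begin{equation}\label{bianchi}
(\Omega^2R_1)'=\Omega^2\left(nR_2'/r^2-R_0'/N^2\right).
\end{equation}
The field $\partial_t$ and the Killing vectors of $\gamma$ span an algebra $\mathfrak g_0$ of isometries of $g$, of dimension
\[
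\nu=1+n(n+1)/2 .
\]

If $\Ric$ is non-degenerate, it is a constant multiple of a metric
\begin{equation}\label{h}
h=ds^2-\ep\,u(s)^2dt^2+\eta\,w(s)^2\gamma,\qquad \ep,\eta=\pm1,
\end{equation}
with $u,w>0$ and $s'>0$. Let a dot denote $d/ds$, and put $\alpha=\dot u/u$, $\beta=\dot w/w$. Write $\V=f\partial_s+\tau\partial_t+Z$ with $Z$ tangent to $\Sigma$, and let $\nabla$ refer to $\gamma$. The collineation equations $\mathcal L_{\V}h=0$ are
\begin{gather}
f_s=0,\qquad f_t=\ep u^2\tau_s,\qquad \nabla f=-\eta w^2Z_s,\label{K1}\\
\tau_t=-\alpha f,\qquad \ep u^2\nabla\tau=\eta w^2Z_t,\qquad \mathcal L_Z\gamma=-2\beta f\gamma .\label{K2}
\end{gather}
Differentiating (\ref{K2}) in $s$ and using (\ref{K1}) gives the constraints
\begin{align}
f_{tt}&=-\ep u^2\dot\alpha f,\label{C1}\\
\nabla f_t&=\ep(\beta-\alpha)u^2\nabla\tau,\label{C2}\\
\nabla\nabla f&=\eta w^2\dot\beta f\gamma .\label{C3}
\end{align}
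Section 2 solves these equations and treats the degenerate case. Section 3 contains the main results, on the metrics that realize each case locally and globally. Section 4 is a summary.

\section{Classification}

We assign to a metric (\ref{h}) one of six mutually exclusive types.
\begin{itemize}
\item[$\ty M$:] $h$ has constant curvature, that is, $\ddot u/u=\ddot w/w=\alpha\beta=(\dot w^2-\eta k)/w^2$ is constant.
\item[$\ty U$:] $u$ is constant, $w\ddot w-\dot w^2=-\eta k$, and $h$ is not of type $\ty M$.
\item[$\ty B$:] $k=0$, $u/w$ is constant, and $h$ is not of type $\ty M$.
\item[$\ty P$:] $w$ and $\ddot u/u$ are constant, and $h$ is not of type $\ty M$.
\item[$\ty S$:] $k=0$, and $\alpha,\beta$ are constants with $\alpha\beta(\alpha-\beta)\neq0$.
\item[$\ty G$:] none of the above.
\end{itemize}
Since $f$ does not depend on $s$, equations (\ref{C1}) and (\ref{C3}) show that $u^2\dot\alpha$ and $w^2\dot\beta$ are constant whenever $f\not\equiv0$. Differentiating once more, $\ddot u/u$ and $\ddot w/w$ are then constant too. There are three cases.

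\subsection{Case (1) [$f\equiv0$]}
Here $\tau$ is a function on $\Sigma$, and $Z$ is a $t$-dependent Killing vector of $\gamma$. If $\nabla\tau\equiv0$, then $Z_t=0$ and $\V\in\mathfrak g_0$. Otherwise (\ref{K2}) shows that $u/w$ is constant and that $\nabla\tau$ is a Killing vector. A gradient Killing vector is parallel, so $k=0$ and $\tau$ is affine. This adds exactly $n$ fields to $\mathfrak g_0$.

\subsection{Case (2) [$f\not\equiv0$, $\nabla f\equiv0$]}
By (\ref{C3}), $\beta$ is constant.

\textbf{Case (2a): $\beta=0$.} The type is $\ty P$ or $\ty M$, and (\ref{C1}) confines $f$ to a two-dimensional space.

\textbf{Case (2b): $\beta\neq0$.} By (\ref{K2}), $\gamma$ has a non-isometric homothetic vector, so $k=0$. If $\alpha\equiv\beta$ the type is $\ty M$. Otherwise choose $s$ with $\alpha\ne\beta$. There (\ref{C2}) gives $\nabla\tau=0$, hence $Z_t=0$, hence $f_t=0$ by (\ref{K2}). So $f$ is constant, and $\alpha$ is constant by (\ref{C1}). The type is $\ty U$ if $\alpha=0$ and $\ty S$ otherwise.

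\subsection{Case (3) [$\nabla f\not\equiv0$]}
The divergence of (\ref{C3}) gives $(n-1)(\eta w^2\dot\beta+k)\nabla f=0$. Thus $w\ddot w-\dot w^2=-\eta k$, and $\ddot w=-Kw$ for a constant $K$. Comparing the gradient of (\ref{C1}) with the $t$-derivative of (\ref{C2}) gives $\ddot u/u=\alpha\beta$. Hence $\dot u=c_0w$ with $c_0$ constant. If $c_0=0$ the type is $\ty U$ or $\ty M$. If $c_0\ne0$, then $\dddot u=-K\dot u$ with $\dot u\neq0$. The constant $\ddot u/u$ therefore equals $-K$, and the type is $\ty M$.

\begin{theorem}\label{types}
The Killing algebra of (\ref{h}) has the following dimension.
\[
\begin{array}{c|cccccc}
\text{type}&\ty G&\ty S&\ty P&\ty B&\ty U&\ty M\\ \hline
\text{dimension}&\nu&\nu+1&\nu+2&\nu+n&\nu+n+1&\nu+2n+2\\
n=2&4&5&6&6&7&10
\end{array}
\]
\end{theorem}

\begin{proof}
For $\ty G$ and $\ty B$ only Case (1) occurs. For $\ty S$ and $\ty P$, Cases (1) and (2) give the upper bounds. For $\ty S$ the bound is attained by $\partial_s-\alpha t\partial_t-\beta y^i\partial_i$, with $y^i$ Cartesian coordinates on $\Sigma$. For $\ty P$ it is attained by the Killing vectors of the constant curvature $(t,s)$ factor.

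A metric of type $\ty U$ is the product of a line and a simply connected $(n+1)$-manifold of non-zero constant curvature. Its Killing vectors preserve the kernel of its own Ricci tensor, and so split along the product. For $\ty M$ the manifold is simply connected of constant curvature, and the dimension is $(n+2)(n+3)/2$.
\end{proof}

For $n=2$ these algebras are known \cite{FQZ,QSZ,TA}. Type $\ty S$ is missing from the list in \cite{Ak}: for $k=0$ the metric $-r^4dt^2+dr^2/r^2+r^2\gamma$ has non-degenerate Ricci tensor and exactly five collineations.

\subsection{Degenerate Ricci tensor}
Assume that each of $R_0,R_1,R_2,R_0'$ vanishes either identically or nowhere on $I$. For any metric (\ref{g}), the subintervals with this property cover an open dense set.

\begin{theorem}\label{deg}
Under this assumption, let $\Ric$ be degenerate. Its collineation algebra is infinite dimensional unless $R_1=0$ and $R_0R_2R_0'\ne0$. In that case the dimension is $\nu+1$ if $k=0$ and $(\ln|R_2|)'/(\ln|R_0|)'$ is constant, and $\nu$ otherwise. Both values occur.
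\end{theorem}

\begin{proof}
If $R_0=0$, every field $\tau\partial_t$ is a collineation. If $R_2=0$, every field tangent to $\Sigma$ is one. So let $R_1=0$ and $R_0R_2\neq0$. By (\ref{bianchi}),
\begin{equation}\label{degB}
R_0'/N^2=nR_2'/r^2 .
\end{equation}
If $R_0'=0$, then $R_2'=0$ and every field $f\partial_x$ is a collineation.

Let $R_0'\ne0$. We claim that $R_0/R_2$ is not constant. If it were, (\ref{degB}) would make $N/r$ constant. Then $R_1=-mN''/N=0$, and $R_0=nN'^2$ would be constant, a contradiction.

Write $\Ric=-\ep u^2dt^2+\eta w^2\gamma$ and $s=x$, so that $\alpha\beta\ne0$. The collineation equations are (\ref{K2}) together with $\tau_s=0$ and $Z_s=0$. Since $u/w$ is not constant, $\nabla\tau=0$ and $Z_t=0$. What remains is
\[
f=-\tau_t/\alpha,\qquad \mathcal L_Z\gamma=2(\beta/\alpha)\tau_t\,\gamma ,
\]
where $Z$ is independent of $t$ and $s$. A solution outside $\mathfrak g_0$ thus requires $\tau_t$ and $\beta/\alpha$ to be non-zero constants, and $k=0$. In that case there is exactly one further generator.

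The value $\nu+1$ occurs for $k=0$, $N=x^{(1+\sqrt m)/2}$, $r=x^{1/2}$. The value $\nu$ occurs for every $k$ with $N=\cos(\sqrt n\,x)$ and $r=e^x$ near $x=0$. Indeed, for $k=0$ this metric has $\beta/\alpha=(1-a')/(n+a')$, which is not constant.
\end{proof}

A tensor $F(x)(\pm dt^2+\gamma)$ with $FF'\ne0$ has $(n+2)(n+3)/2$ collineations, the lifts of the conformal Killing vectors of $\pm dt^2+\gamma$. The proof shows that it is never the Ricci tensor of a metric (\ref{g}).

\section{Space-times Admitting Proper Ricci Collineations}

Fix $h$ as in (\ref{h}) and a constant $L\neq0$, and put $W=(n-1)k+\eta Lw^2$. We look for $a(x),b(x),s(x)$ with $s'>0$ and $\Ric=-Lh$. By (\ref{ric}) this means
\begin{align}
(\Omega a')'&=\ep L\,\Omega u^2/N^2,\label{E1}\\
(\Omega b')'&=\Omega W/r^2,\label{E2}\\
Ls'^2&=H'+a'^2+nb'^2 .\label{E0}
\end{align}
Identity (\ref{bianchi}) then gives
\begin{equation}\label{E3}
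(\Omega s')'=\Omega\left(\ep u\dot u/N^2+n\eta w\dot w/r^2\right).
\end{equation}
Conversely, if (\ref{E1}), (\ref{E2}) and (\ref{E3}) hold, then (\ref{bianchi}) shows that
\begin{equation}\label{first}
\Omega^2(R_1+Ls'^2)\ \text{is constant.}
\end{equation}
So (\ref{E0}) need only be imposed at one point. In view of (\ref{E1}) and (\ref{E2}), it can be written
\begin{equation}\label{con}
Ls'^2=\ep Lu^2/N^2+nW/r^2-2na'b'-n(n-1)b'^2 .
\end{equation}

\subsection{Local solutions}
The metric $g$ is itself of the form (\ref{h}), so both $g$ and $\Ric$ have a type.

\begin{theorem}\label{pairs}
For every $n\ge2$, the pairs (type of $g$, type of $\Ric$) that occur with non-degenerate Ricci tensor are exactly the following.
\begin{itemize}
\item For $k=\pm1$: $(\ty G,\ty G)$, $(\ty G,\ty P)$, $(\ty G,\ty U)$, $(\ty G,\ty M)$, $(\ty P,\ty P)$, $(\ty M,\ty M)$.
\item For $k=0$: $(\ty G,\ty X)$ for each of the six types $\ty X$, and $(\ty S,\ty S)$, $(\ty B,\ty B)$, $(\ty B,\ty M)$, $(\ty M,\ty M)$.
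\end{itemize}
Moreover, near any value of $s$, every tensor $-Lh$ is the Ricci tensor of a four-parameter family of metrics of type $\ty G$ with $r'\neq0$.
\end{theorem}

\begin{proof}
Fix the initial value of $s$. The quadratic form in $(a',b')$ in (\ref{con}) is indefinite. So for any $(a,b)$ there is a non-empty open set of $(a',b')$ for which (\ref{con}) determines a value $s'>0$. Solving (\ref{E1}), (\ref{E2}), (\ref{E3}) with these data gives $\Ric=-Lh$. If $g$ has type $\ty U,\ty P,\ty B,\ty S$ or $\ty M$, its data satisfy, respectively,
\[
a'=0,\quad b'=0,\quad a'=b',\quad Ha'=\ep Lu^2/N^2,\quad ma'b'=\ep Lu^2/N^2 .
\]
Data off these five curves give type $\ty G$, which proves the last assertion.

The choices $(u,w)=(e^{s^2},1)$ and $(e^s,1)$ have types $\ty G$ and $\ty P$ on every interval. For $k=\eta=\pm1$, the choices $(1,\sinh s)$ and $(1,s)$ have types $\ty U$ and $\ty M$. For $k=0$, the choices $(1,e^s)$, $(1,1)$, $(e^{2s},e^s)$, $(s,s)$ have types $\ty U,\ty M,\ty S,\ty B$. So all the listed pairs $(\ty G,\ty X)$ occur.

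It remains to apply (\ref{ric}) to the other types of $g$.
\begin{itemize}
\item[$\ty U$:] Here $R_0=0$, so $\Ric$ is degenerate.
\item[$\ty M$:] $\Ric$ is a constant multiple of $g$. Examples for $k=1,0,-1$ are $r=\sinh x,\ e^x,\ \cosh x$, with $N=r'$.
\item[$\ty P$:] $\Ric$ is a constant multiple of $g$ on each factor, and $R_2=(n-1)k$. If it is non-degenerate, then $k\ne0$ and its type is $\ty P$. An example is $N=e^x$, $r=1$.
\item[$\ty S$:] $R_0/N^2$, $R_1$ and $R_2/r^2$ are constant, so $\Ric$ has type $\ty S$. An example is $N=e^{2x}$, $r=e^x$.
\item[$\ty B$:] $R_0/R_2$ is constant, so $\Ric$ has type $\ty B$ or $\ty M$, the latter exactly when $\beta$ is constant. For $N=r=\cosh x$ we have $s\propto x$ and $w^2\propto\cosh^2x+n\sinh^2x$, which is type $\ty B$. For $N=r=x^2$ we have $s\propto\ln x$ and $w\propto x$, which is type $\ty M$.\qedhere
\end{itemize}
\end{proof}

The last example is a static analogue of a Robertson--Walker example in \cite{AT}, and an example of $(\ty G,\ty P)$ with $k=0$ appears in \cite{Sa}. Saifullah \cite{Sa} pointed out the lack of a criterion for proper collineations in spherical symmetry. For static metrics with $k=\pm1$, $r'\neq0$ and non-degenerate Ricci tensor, Theorem \ref{pairs} supplies one: they exist if and only if $\Ric$ has type $\ty P$, $\ty U$ or $\ty M$ and $g$ does not have constant curvature.

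\subsection{Complete solutions with a regular centre}
From now on $k=1$. Call (\ref{g}) \emph{regular} if it is a smooth metric on $\mathbb R\times\mathbb R^{n+1}$ with centre $x=0$. Thus $0\le x<x_*\le\infty$, $N$ is even and positive, $r$ is odd, and $r'(0)=1$. Let $\mu$ be the ratio $R^t{}_t/R^x{}_x$ of the Ricci eigenvalues at the centre.

Define three model metrics $h_i=ds^2-u^2dt^2+w^2\gamma$, with $0\le s<\infty$, by
\[
\begin{array}{llll}
h_1:&u=\cosh s,&w=\sinh s&\text{(anti-de Sitter)},\\
h_2:&u=1,&w=s&\text{(Minkowski)},\\
h_3:&u=1,&w=\sinh s&\text{(open static universe)}.
\end{array}
\]
For $h_2$ a positive factor $L$ can be absorbed in $t$ and $s$, so we take $L=1$.

\begin{theorem}\label{global}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For each $i$, $L>0$ and $\mu>0$ there is a regular metric $g_{i,L,\mu}$, unique up to a constant factor, with central ratio $\mu$ and with $\Ric=-Lh_i$ for all $0\le s<\infty$. These metrics are pairwise non-homothetic. The metric $g_{1,n+1,1}$ is anti-de Sitter. Each of the others has exactly $\nu$ Killing vectors. The number of Ricci collineations is $\nu+2n+2$ for $i=1,2$ and $\nu+n+1$ for $i=3$, and all are complete.
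\item[(ii)] The metric $g_{i,L,\mu}$ is geodesically complete if and only if
\[
i=1,\ L\ge n+1;\qquad\text{or}\qquad i=2;\qquad\text{or}\qquad i=3,\ L\ge n .
\]
\item[(iii)] Every geodesically complete regular metric with everywhere non-degenerate Ricci tensor and a complete proper Ricci collineation is homothetic to one of the metrics in (ii).
\item[(iv)] After a constant rescaling, the ratios of the diagonal components of $g_{1,n+1,\mu}$ to those of $h_1$ tend to $1$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

In the proof, $c$ and $C$ are positive constants that may depend on the solution and change from line to line. We write
\[
J=\Omega s',\qquad p=da/ds,\qquad q=db/ds,\qquad\theta=p+nq ,
\]
so that $Jp=\Omega a'$, $Jq=\Omega b'$ and $H=\theta s'$.

\subsubsection*{Proof of (i)}
Here $\ep=\eta=1$. Fix the constant factor by $s'(0)=1$, so that $N(0)^{-2}=\mu$. Put
\[
a=a(0)+x^2A,\qquad b=\ln x+x^2B,\qquad s=x+x^3S,\qquad D=x\,d/dx .
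\]
Equations (\ref{E1}), (\ref{E2}), (\ref{E3}) become
\begin{align*}
(D+2)(D+n+1)A&=L\mu+x^2F_1,\\
(D+3)(D+2n)B+(D+2)A&=L+x^2F_2,\\
(D+2)(D+n+3)S+(D+2)A+n(D+4)B&=\sigma+x^2F_3 .
\end{align*}
Here $\sigma=\mu\ddot u(0)+\frac23n\dddot w(0)$, and the $F_j$ are analytic in $x^2$ and $y=(A,B,S,DA,DB,DS)$.

We use the Briot--Bouquet theorem \cite{IKSY}. It states that if $F$ is analytic, $F(0,y_0)=0$, and $\partial_yF(0,y_0)$ has no positive integer eigenvalue, then $Dy=F(x,y)$ has a unique power series solution with $y(0)=y_0$, and this series converges. Our system is affine and block triangular at $x=0$, with eigenvalues $-2,-n-1,-3,-2n,-2,-n-3$. So $y_0$ is uniquely determined and there is an analytic solution. It is even, by uniqueness.

Any smooth solution has the same Taylor series. Its difference $\delta$ from the analytic one satisfies $|D\delta|\le C|\delta|$. Hence $|\delta(x)|\le|\delta(x_0)|(x/x_0)^C$, which tends to $0$ as $x_0\to0$. This proves local uniqueness. The metric is smooth at the centre, where $\Omega=0$. So the constant in (\ref{first}) vanishes and $\Ric=-Lh_i$.

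Extend the solution to its maximal interval $[0,x_*)$. The functions $\Omega a'$, $\Omega b'$ and $J$ vanish at $0$ and increase, so $a',b',s'>0$. Suppose that $s$ is bounded. Away from the centre we then have $(\Omega b')'\le CJ'$, so $b'\le Cs'$ and $r$ is bounded. It follows that $(\Omega a')'\le CJ'$, so $N$ is bounded too. The right sides of (\ref{E1}), (\ref{E2}), (\ref{E3}) are now bounded, which gives $x_*=\infty$. Also $J'\ge c$, so $s'\to\infty$, a contradiction. Thus $s$ ranges over $[0,\infty)$.

The Ricci collineations are the Killing vectors of $h_i$. They are complete because $h_i$ is geodesically complete \cite[Ch.~9]{ON}. By Theorem \ref{pairs}, $g$ has type $\ty G$ or constant curvature. In the second case $g$ is a constant multiple of $h_i$, which forces $i=1$, $L=m$ and $\mu=1$. Finally, a homothety preserves $\Ric$, and hence $i$ and $L$. In type $\ty G$ it also preserves the centre, which is the zero set of $[\mathfrak g_0,\mathfrak g_0]$, and hence $\mu$. \qed

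\subsubsection*{Proof of (ii)}
Radial lines at fixed $t$ are geodesics, so completeness requires $x_*=\infty$. This condition also suffices. Along a geodesic with affine parameter $\lambda$, the quantity $N^2dt/d\lambda$ is constant, and $N\ge N(0)$. So $dt/d\lambda$ and the spatial speed are bounded, and the slices are complete. We must therefore decide when $x_*=\int_0^\infty ds/s'$ diverges.

Multiplying (\ref{E3}) by $2J$ and integrating gives
\begin{equation}\label{J}
J^2=\int_0^s\left(2r^{2n}u\dot u+2nN^2r^{2n-2}w\dot w\right)ds .
\end{equation}
Put $E=(u^2-1)/N^2+nw^2/r^2$. Since $N$ and $r$ increase,
\begin{equation}\label{up}
J\to\infty,\qquad s'^2\le E .
\end{equation}
If $w=\sinh s$ and $p,q$ are bounded above for large $s$, then keeping only the interval $[s-1,s]$ in (\ref{J}) gives
\begin{equation}\label{low}
s'^2\ge cE\qquad\text{for large }s.
\end{equation}
For $i=2,3$, equations (\ref{E2}) and (\ref{E3}) also give
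\begin{equation}\label{q}
\frac{d(Jq)}{dJ}=\frac{W}{nw\dot w},
\end{equation}
where $J$ and $Jq$ vanish at the centre.

\textbf{Case (a): $i=2$, or $i=3$ with $L\ge n$.} For $i=2$ the right side of (\ref{q}) is at least $2/n$. For $i=3$ it is at least $1$, because $\sinh s\cosh s-\sinh^2s<\frac12\le\frac{n-1}n$. The same lower bounds then hold for $q$. In both cases
\begin{equation}\label{Wb}
W/r^2\ \text{is bounded for }s\ge1 .
\end{equation}
By (\ref{up}), $s'$ is bounded, so $x_*=\infty$.

\textbf{Case (b): $i=3$ with $L<n$.} By (\ref{q}) and l'H\^opital's rule, $q\to L/n<1$. So $r/w$ decays exponentially in $s$. Hence $d(Jp)/dJ=Lr^2/(nN^2w\dot w)$ is bounded for large $s$, and so is $p$. Now (\ref{low}) gives $1/s'\le Cr/w$, and $x_*<\infty$.

\textbf{Case (c): $i=1$.} Here
\[
\frac{d(J\theta)}{dJ}=\frac{Lu^2/N^2+nW/r^2}{uw\,(1/N^2+n/r^2)}=L+O(e^{-2s}),
\]
since the quotient is a weighted mean of $Lu/w$ and $W/(uw)$. Thus $\theta\to L$. The positive functions $p,q$ are therefore bounded for large $s$, and (\ref{low}) holds.

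By (\ref{up}) and (\ref{low}), the function $\rho=\dot J/J=(u/w)E/s'^2$ lies in $[1,C]$ for large $s$. From $\dot\theta=\rho\,(L-\theta+O(e^{-2s}))$ we obtain $\theta=L+O(e^{-s})$, and so $\Omega\le Ce^{Ls}$. The arithmetic-geometric mean inequality gives $E\ge mw^2\Omega^{-2/m}$. Therefore
\begin{equation}\label{slow}
s'\ge c\,e^{(1-L/m)s}.
\end{equation}
On the other hand, (\ref{E0}) and the identity $m(p^2+nq^2)=\theta^2+n(p-q)^2$ give
\[
\frac{d\ln H}{ds}=\frac{L-p^2-nq^2}{\theta}=1-\frac Lm-\frac{n(p-q)^2}{m\theta}+O(e^{-s}).
\]
So $He^{-(1-L/m)s}$ has a finite limit, which is positive by (\ref{slow}). Consequently
\begin{equation}\label{lim}
s'e^{-(1-L/m)s}\to\ell^{-1}\in(0,\infty),\qquad\int_1^\infty(p-q)^2ds<\infty .
\end{equation}
Hence $x_*=\infty$ if and only if $L\ge m$. \qed

\subsubsection*{Proof of (iii)}
Write $\pm\Ric$ in the form (\ref{h}) with $0\le s<s_*$. Smoothness at the centre gives $\eta=1$, $w(0)=0$, $\dot w(0)=1$ and $\dot u(0)=0$. Rescale $t$ so that $u(0)=1$. Type $\ty G$ has no proper collineation, and type $\ty P$ has constant $w$. So the type is $\ty U$ or $\ty M$. Thus $\ddot w=-Kw$ and $\ddot u=-\kappa u$, with $\kappa=0$ or $\kappa=K$. Geodesic completeness gives $x_*=\infty$.

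\textbf{Step 1: $s_*=\infty$.} The complete Killing vectors of $h$ form the Lie algebra of its isometry group \cite[Ch.~9]{ON}. This algebra contains $\mathfrak g_0$ and is invariant under rotations. By Case (1) of Section 2, the given collineation has $T(t)=f(t,e)\not\equiv0$ for some $e\in S^n$.

Average the collineation over the group $SO(n)$ fixing $e$. The result is complete and tangent to the fixed plane $\mathbb R\times\mathbb Re$. It restricts there to a Killing vector of $ds^2-\ep u^2dt^2$, $|s|<s_*$, with $s$-component $T$. Put $v=\int_0^su\,ds$, so that $u^2+\kappa v^2=1$. After subtracting a constant multiple of $\partial_t$, equations (\ref{K1}) and (\ref{K2}) show that this restriction is
\[
\V=T\partial_s+\ep T_t\,(v/u)\,\partial_t,\qquad T_{tt}=\ep\kappa T .
\]

Suppose $s_*<\infty$. If $u(s_*)>0$, then $\V$ extends smoothly across $s=s_*$ and is transverse to that line somewhere. So it is not complete.

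If $u(s_*)=0$, then $\kappa>0$ and $|v|<\kappa^{-1/2}$ on the plane. We have $\V v=uT$ and $\V\V v=-Qv$, where $Q=\kappa T^2-\ep T_t^2$ is constant. Start an integral curve at $s=0$, at a time when $T\ne0$ and $Q\le\kappa T^2$. For $\ep=1$ any time with $T\ne0$ will do, and for $\ep=-1$ we take an extremum of $T$. If this curve were complete, $|v|$ would be unbounded along it when $Q\le0$, and would reach $|T|/\sqrt Q\ge\kappa^{-1/2}$ when $Q>0$. Both are impossible.

So $s_*=\infty$, and $w>0$ forces $K\le0$. After rescaling $s$ and $t$,
\[
\Ric=-L\,(ds^2-\ep u^2dt^2+w^2\gamma),
\]
with $(u,w)$ taken from one of the three models. It remains to show that $L>0$ and $\ep=1$.

\textbf{Step 2: $L>0$.} Suppose $L<0$. By (\ref{E0}), $H'<-a'^2-nb'^2\le-H^2/m$ on $(0,\infty)$. If $H$ became non-positive it would blow up at finite $x$. Hence $0<H\le m/x$, and for $x\ge1$,
\[
\Omega\le Cx^m,\qquad\int_x^\infty(a'^2+nb'^2)\le m/x .
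\]
For large $x$, choose $x_1\in[x,2x]$ and $x_2\in[3x,4x]$ at which $a'^2+nb'^2\le m/x^2$. By the Cauchy--Schwarz inequality, the integrals of $a''+Ha'$ and $b''+Hb'$ over $[x_1,x_2]$ are $O(1/x)$. By (\ref{E1}) and (\ref{E2}) each integrand has a fixed sign, because $W\to-\infty$. Thus
\[
\int_{2x}^{3x}\left(|L|u^2/N^2+n|W|/r^2\right)\le C/x .
\]
But this integrand is at least $m(|L|u^2|W|^n/\Omega^2)^{1/m}\ge c|W|^{n/m}/x^2$. Since $|W|\to\infty$, we have a contradiction.

\textbf{Step 3: $\ep=1$.} Suppose $L>0$ and $\ep=-1$. Then $N$ decreases, $r$ increases, and $\Lambda=Lu^2/N^2$ is positive and increasing. Since $(\Omega a')'=-Lu^2r^n/N\le-c$ for $x\ge1$, we have $\Omega a'\to-\infty$. It follows that $N/r\to0$. Otherwise $N$ and $r$ would have finite positive limits while $a'\to-\infty$.

Equations (\ref{E1}) and (\ref{E2}) give
\begin{equation}\label{sturm}
\Omega''/\Omega=H'+H^2=nW/r^2-\Lambda .
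\end{equation}
As $\Omega>0$ on $(0,\infty)$, Sturm comparison shows that the right side cannot eventually stay below a negative constant. This excludes $i=1$, where $W/u^2$ is bounded and so $W/(r^2\Lambda)\to0$.

For $i=2,3$ we have $u=1$, so (\ref{E2}) and (\ref{E3}) do not involve $\ep$. Therefore (\ref{J}), (\ref{low}) and (\ref{q}) remain valid, and so does (\ref{Wb}) in Case (a).

In Case (a), (\ref{Wb}) and (\ref{sturm}) show that $\Lambda$ is bounded, and hence so is $a$. They also show that $H\le C_1$ for large $x$, with $C_1$ constant. Since $a'<0$, we get $(a'+C_1a)'\le a''+Ha'=-\Lambda\le-c$. Then $a'\to-\infty$, contradicting the boundedness of $a$.

In Case (b), the increasing function $Jq$ is unbounded, for otherwise $\Omega'=\Omega a'+nJq\to-\infty$. The right side of (\ref{q}) tends to $L/n$, so $J\to\infty$ and $q\to L/n<1$. As $p<0$, (\ref{low}) applies and gives $x_*<\infty$, a contradiction.

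So $\Ric=-Lh_i$ with $L>0$, and $\mu>0$. Parts (i) and (ii) finish the proof. \qed

\subsubsection*{Proof of (iv)}
We continue Case (c) with $L=m$ and $s$ large. Put $X=Lu^2/(Ns')^2$ and $Y=W/(rs')^2$. Both are bounded, by (\ref{low}), and
\[
\dot p=X-\rho p,\quad\dot q=Y-\rho q,\quad\rho=\frac{w}{Lu}X+\frac{nuw}{W}Y,\quad\frac{d\ln s'}{ds}=\rho-\theta .
\]
So $\dot X,\dot Y,\dot\rho$ are bounded, and $p-q$ has bounded first and second derivatives. Since $p-q$ is square integrable by (\ref{lim}), it tends to zero together with its first derivative. Hence $p,q\to1$ and $X-Y\to0$. By (\ref{con}),
\[
X+nY=m+2npq+n(n-1)q^2\to m^2 ,
\]
so $X,Y\to m$. Together with (\ref{lim}), this shows that $N/u$, $r/w$ and $dx/ds$ all tend to $\ell$. \qed

\medskip
Replacing $dt^2$ by $-dt^2$ in (\ref{g}) has the same effect on $\Ric$. It leaves the type of $g$ unchanged, and it gives a complete Riemannian metric when $x_*=\infty$. Applied to $g_{1,n+1,\mu}$, with $\mu$ again a homothety invariant, this yields the following.

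\begin{corollary}
In every dimension $d\ge4$ there is a continuum of pairwise non-homothetic, complete, non-Einstein Riemannian metrics on $\mathbb R^d$ whose Ricci tensor equals that of hyperbolic space.
\end{corollary}

By contrast, the round sphere is determined up to scale by its Ricci tensor \cite{Ha,DK}. The local inversion results near the hyperbolic metric \cite{Del} concern decaying perturbations, whereas our metrics are invariant under translation along an axis.

\section{Summary and Conclusion}

We have determined, in every dimension, which Ricci collineation algebras are realized by metrics (\ref{g}) with non-degenerate Ricci tensor, and with which isometries. In four dimensions the pairs (number of Killing vectors, number of Ricci collineations) are exactly
\[
(4,4),\ (4,6),\ (4,7),\ (4,10),\ (6,6),\ (10,10)
\]
for $k=\pm1$. For $k=0$ they are these together with $(4,5)$, $(5,5)$ and $(6,10)$. For a degenerate Ricci tensor, on the intervals of Theorem \ref{deg}, the number of collineations is four, five or infinite.

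Globally, a geodesically complete regular space-time with non-degenerate Ricci tensor has a one-parameter group of proper collineations exactly when its Ricci tensor is $-Lh_1$ with $L\ge n+1$, or $-h_2$, or $-Lh_3$ with $L\ge n$, and it is not anti-de Sitter. Each of these tensors belongs to exactly a one-parameter family of metrics, up to scale. In particular, there are singularity-free four-dimensional space-times with only four Killing vectors whose Ricci tensor is invariant under the whole Poincar\'e group, or the whole anti-de Sitter group. Space-times with horizons, and those whose proper collineations are all incomplete, are covered here only by the local theorems.

\begin{thebibliography}{99}
\bibitem{BQ} A. H. Bokhari and A. Qadir, J. Math. Phys. \textbf{34} (1993) 3543.
\bibitem{ABQ} M. J. Amir, A. H. Bokhari and A. Qadir, J. Math. Phys. \textbf{35} (1994) 3005.
\bibitem{Ber} R. Bertolotti, G. Contreras, L. A. N\'u\~nez, U. Percoco and J. Carot, J. Math. Phys. \textbf{37} (1996) 1086.
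\bibitem{FQZ} T. Bin Farid, A. Qadir and M. Ziad, J. Math. Phys. \textbf{36} (1995) 5812.
\bibitem{QSZ} A. Qadir, K. Saifullah and M. Ziad, Gen. Rel. Grav. \textbf{35} (2003) 1927.
\bibitem{TA} M. Tsamparlis and P. S. Apostolopoulos, arXiv:gr-qc/0309034.
\bibitem{FPP} J. L. Flores, Y. Parra and U. Percoco, arXiv:gr-qc/0405133.
\bibitem{Ak} M. Akbar, arXiv:gr-qc/0604030.
\bibitem{KQSZ} H. Khan, A. Qadir, K. Saifullah and M. Ziad, arXiv:1011.5163.
\bibitem{Sa} K. Saifullah, arXiv:0902.3816.
\bibitem{HRV} G. S. Hall, I. Roy and E. G. L. R. Vaz, Gen. Rel. Grav. \textbf{28} (1996) 299.
\bibitem{De} D. DeTurck, Invent. Math. \textbf{65} (1981) 179.
\bibitem{Ha} R. S. Hamilton, The Ricci curvature equation, in \emph{Seminar on Nonlinear Partial Differential Equations}, ed.\ S.-S. Chern (Springer, 1984).
\bibitem{CD} J. Cao and D. DeTurck, Amer. J. Math. \textbf{116} (1994) 219.
\bibitem{Pu} A. Pulemotov, arXiv:1303.2419.
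\bibitem{BK} T. Buttsworth and A. M. Krishnan, arXiv:2010.05118.
\bibitem{AT} P. S. Apostolopoulos and M. Tsamparlis, arXiv:gr-qc/0108064.
\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, \emph{From Gauss to Painlev\'e} (Vieweg, 1991), Ch.~4.
\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry} (Academic Press, 1983).
\bibitem{DK} D. DeTurck and N. Koiso, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984) 351.
\bibitem{Del} E. Delay, Adv. Math. \textbf{168} (2002) 213.
\end{thebibliography}

\end{document}
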